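\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Pn}{\mathbf{P}^{(n)}}
\newcommand{\En}{\mathbf{E}^{(n)}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\sss}{\mathbf{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\point}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}
\title[A short proof for reduced two-type branching processes]{A short proof of the limit theorems for reduced two-type decomposable critical branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smadi and Vatutin found the conditional scaling limits of the family tree of a critical two-type decomposable Galton--Watson process whose offspring variances may be infinite. We give a short proof of their functional limit theorems in all three regimes, and deduce the one-dimensional limits and the law of the most recent common ancestor. While ancestral lines are few, their reproduction law in a single generation displays the jump rates of the limit, and the two processes can be coupled. Once they are numerous, a bounded martingale shows that their normalized number stays constant. The only limit theorem for branching processes that we quote is Slack's estimate of the single-type survival probability. We also correct a few inaccuracies in the original statements.
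\end{abstract}

\maketitle

\section{Introduction}

The individuals alive in a population at a late time descend from a thin part of its past, and a genetic sample records the shape of that part. This paper concerns that shape for a critical population with one-way mutation in which very large families may occur.

Let $\ZZ(n)=(Z_1(n),Z_2(n))$ be a two-type Galton--Watson process. A type 1 parent has only type 1 children, a type 2 parent may have children of either type, and each parent has on average one child of its own type. We write $\PP_i,\EE_i$ when the process starts from the unit vector $\ee_i$, and put
\[
\Pn=\PP_2(\,\cdot\mid \ZZ(n)\neq\mathbf 0).
\]
Call a particle of generation $m\le n$ \emph{reduced} if it has descendants in generation $n$ (a particle counts as its own descendant). The numbers of reduced particles of the two types form the \emph{reduced process} $\ZZ(m,n)=(Z_1(m,n),Z_2(m,n))$. The most recent common ancestor (MRCA) of generation $n$ lives in generation
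\[
\beta_n=\max\{m<n: Z_1(m,n)+Z_2(m,n)=1\},
\]
and we denote its type by $\mathcal T_n$.

For one type, Zubkov \cite{Z75} found the limit law of $\beta_n$. The limit of the whole reduced process is due to Fleischmann and Siegmund-Schultze \cite{FS} for finite variance and to Yakymiv \cite{Ya} in the stable case; see \cite{LS,Ke} for later extensions. Vatutin \cite{Va} treated decomposable processes with finite variances. For two types and possibly infinite variances, the survival probability and the law of $\ZZ(n)$ were studied by Zubkov \cite{Z82} and by Vatutin and Sagitov \cite{VS}, and the reduced process by Smadi and Vatutin \cite{SV}.

Our assumptions are those of \cite{SV}. For $x,y\in[0,1]$,
\begin{equation}\label{F}
\begin{aligned}
1-\EE_1\big[(1-x)^{Z_1(1)}\big]&=x-\Phi_1(x),\\
1-\EE_2\big[(1-x)^{Z_1(1)}(1-y)^{Z_2(1)}\big]&=y-\Phi_2(y)+A(x,y)\,x .
\end{aligned}
\end{equation}
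Here $\Phi_i(x)=x^{1+\alpha_i}L_i(x)$, with $0<\alpha_i\le1$ and $L_i$ slowly varying at $0$, and
\[
A(x,y)\to A:=\EE_2[Z_1(1)]\in(0,\infty)\qquad\text{as }x,y\to0 .
\]
Set $Q_i(n)=\PP_i(Z_i(n)>0)$ and $Q_{21}(n)=\PP_2(\ZZ(n)\ne\mathbf 0)$. By Slack's theorem \cite{Sl},
\begin{equation}\label{Slack}
\frac{\Phi_i(Q_i(n))}{Q_i(n)}\sim\frac1{\alpha_i n},\qquad\text{and $Q_i$ is regularly varying with index }-1/\alpha_i .
\end{equation}
There are three regimes:
\begin{align}
nQ_1(n)/Q_2(n)&\to0, \tag{C1}\label{C1}\\
nQ_1(n)/Q_2(n)&\to\infty, \tag{C2}\label{C2}\\
nQ_1(n)/Q_2(n)&\to\sigma\in(0,\infty). \tag{C3}\label{C3}
\end{align}

The main results of \cite{SV} are the functional limit theorems for these regimes, Theorems 4--6 there and Theorems \ref{T1}--\ref{T3} below. (Numbers in \cite{SV} refer to its arXiv version.) The only proof we know is the original one. It starts from three earlier two-type limit theorems and derives the one-dimensional limits on each time scale. It then identifies the limit processes by means of partial differential equations, passes to finite-dimensional distributions, and checks tightness with a criterion for Markov processes and fractional moment estimates.

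We replace these steps by two observations, which serve all regimes.
\begin{itemize}
\item The offspring law of a reduced particle in \emph{one} generation can be read off from \eqref{F}, and its first-order term consists of the jump rates of the limit. Hence, while there are finitely many lines, the reduced process can be made to coincide with the limit process on a grid (Lemmas \ref{Lone} and \ref{Lcouple}).
\item Near the end, the conditional Laplace transform of $Z_i(n)$ is a bounded martingale which hardly moves. By Doob's inequality the normalized number of lines is then uniformly close to its final value (Lemma \ref{Lmart}).
\end{itemize}
Both give convergence of paths directly. The facts from \cite{Z82,VS} that we need are proved again in Lemmas \ref{Lsurv} and \ref{Lyag}, by elementary comparison arguments for which we claim no novelty. Apart from \eqref{Slack}, we use only textbook probability and basic regular variation \cite{BGT}.

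The individual tools are classical. The branching structure of the reduced process is used in \cite{FS}, the time shift \eqref{shift} goes back to \cite{Sl}, and martingales of the form \eqref{cond} appear in Heyde \cite{He}. For maximal couplings see \cite{Li}. The first-moment bound \eqref{first} is the argument of \cite[Lemma 4]{SV}.

Sections \ref{Slocal} and \ref{Sglobal} state the local and the global results, and Section \ref{Saux} contains the five lemmas. The global results are proved in Sections \ref{S13} and \ref{S2}. The local ones are deduced in Section \ref{Sloc}, and the law of the MRCA in Section \ref{Smrca}.

Throughout, \eqref{F} is assumed, limits are taken as $n\to\infty$ under $\Pn$, and $a\ll a'$ means $a=o(a')$. Generation numbers are rounded down, $n-th$ stands for $n-[th]$, and $\sss^{\mathbf z}=s_1^{z_1}s_2^{z_2}$.

\section{Local behavior of the reduced process}\label{Slocal}

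Under \eqref{C1} we have $\alpha_1<1$, and we choose integers $h^*=h^*(n)$ such that
\begin{equation}\label{hstar}
\frac{\alpha_1A}{1-\alpha_1}\,h^*Q_1(h^*)\sim Q_2(n).
\end{equation}
Then $1\ll h^*\ll n$. Under \eqref{C2} we choose integers $g^*=g^*(n)$ with $Q_2(g^*)\sim Q_{21}(n)$. Under \eqref{C3} we have $1/\alpha_1=1+1/\alpha_2$, and we let $b$ be the positive root of
\begin{equation}\label{b}
b^{1+\alpha_2}-b=\alpha_2\sigma A .
\end{equation}
When \eqref{C1} and \eqref{C3} are treated together, we put $\sigma=0$ and $b=1$ in the former case.

For $\lambda_1,\lambda_2\ge0$, define $\phi(\lambda_1,\lambda_2)$ and $\psi(\lambda_1,\lambda_2)$ as the values $u(1)$ of the solutions of
\begin{align}
u'&=-\frac{1}{\alpha_2}u^{1+\alpha_2}+A\lambda_1, & u(0)&=\lambda_2,\label{phi}\\
u'&=-\frac{b^{\alpha_2}}{\alpha_2}u^{1+\alpha_2}+A\lambda_1\big(1+t(b\lambda_1/\sigma)^{\alpha_1}\big)^{-1/\alpha_1}, & u(0)&=\lambda_2,\label{psi}
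\end{align}
respectively. These are the functions $\phi,\psi$ of \cite{SV}. Indeed, if $\chi$ solves one of the two first-order partial differential equations given there, with the stated conditions at the origin, then by the chain rule
\begin{equation}\label{char}
u(t)=t^{-1/\alpha_2}\chi\big(\lambda_1t^{1+1/\alpha_2},\lambda_2t^{1/\alpha_2}\big)
\end{equation}
solves \eqref{phi} or \eqref{psi}.

\begin{theorem}\label{T0}
Let $\sss\in(0,1)^2$, $a\in(0,1)$, $t>0$, and $J(m)=1-\En[\sss^{\ZZ(m,n)}]$.
\begin{enumerate}
\item Under \eqref{C1}, $J(m)\to1-s_2$ if $m\ll n$, and
\[
J(an)\to\big(a+(1-a)(1-s_2)^{-\alpha_2}\big)^{-1/\alpha_2}.
\]
\item Under \eqref{C2}, $J(m)\to1-s_2$ if $m\ll g^*$, $J(m)\to(1-s_1)^{1/(1+\alpha_2)}$ if $g^*\ll m\ll n$, and
\begin{align*}
J(tg^*)&\to t^{-1/\alpha_2}\phi\Big(\frac{(1-s_1)t^{1+1/\alpha_2}}{\alpha_2A},\,(1-s_2)t^{1/\alpha_2}\Big),\\
J(an)&\to\big(a+(1-a)(1-s_1)^{-\alpha_1}\big)^{-1/(\alpha_1(1+\alpha_2))}.
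\end{align*}
\item Under \eqref{C3}, $J(m)\to1-s_2$ if $m\ll n$, and
\[
J(an)\to a^{-1/\alpha_2}\psi\Big((1-s_1)\frac{\sigma}{b}\Big(\frac a{1-a}\Big)^{1/\alpha_1},\,(1-s_2)\Big(\frac a{1-a}\Big)^{1/\alpha_2}\Big).
\]
\end{enumerate}
\end{theorem}

The other assertions of \cite[Theorems 1--3]{SV} concern generations $m\sim n$. They are the fixed-time marginals of Theorems \ref{T1}--\ref{T3}, so we do not list them separately. They involve the normalized counts
\[
R_1(k)=\frac{Z_1(n-k,n)}{Q_1(k)},\qquad R_2(k)=\frac{Z_2(n-k,n)}{Q_{21}(k)},
\]
for which $R_i(0)=Z_i(n)$. The limit variables, whose existence is part of the proofs, are given by
\begin{align*}
\EE\, e^{-\lambda_1\theta_1-\lambda_2\theta_2}&=1-\big(1+(\lambda_1^{1-\alpha_1}+\lambda_2)^{-\alpha_2}\big)^{-1/\alpha_2},&
\EE\, s^{\nu}&=1-(1-s)^{1/(1+\alpha_2)},\\
\EE\, e^{-\lambda\rho}&=1-(1+\lambda^{-\alpha_1})^{-1/(\alpha_1(1+\alpha_2))},&
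\EE\, e^{-\lambda_1\upsilon_1-\lambda_2\upsilon_2}&=1-\psi(\lambda_1,\lambda_2).
\end{align*}

\section{Global behavior of the reduced process}\label{Sglobal}

A type $i$ particle \emph{splits} if it is replaced by a random number of type $i$ particles with generating function
\[
g_i(s)=s+\frac{(1-s)^{1+\alpha_i}-(1-s)}{\alpha_i}.
\]
This number is at least $2$ and has the finite mean $1+1/\alpha_i$, so none of the processes below explodes. A type 2 particle \emph{mutates} if it is replaced by one type 1 particle. If type $i$ particles only split, at rate $1$, the backward Kolmogorov equation shows that the progeny at time $t$ of one particle has generating function
\begin{equation}\label{yule}
1-\big(1-e^{-t}+e^{-t}(1-s)^{-\alpha_i}\big)^{-1/\alpha_i}.
\end{equation}

\begin{definition}
The Markov branching processes $(0,X)$, $\mathbf Y$, $(V,0)$ and $\mathbf W$ have the following initial states and rates per particle.
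\[
\begin{array}{c|c|c|c|c}
&\text{initial state}&\text{type 1 splits}&\text{type 2 splits}&\text{type 2 mutates}\\ \hline
(0,X)&\ee_2&-&1&0\\
\mathbf Y&\ee_2&0&1&1/\alpha_2\\
(V,0)&(\nu,0)&1&-&-\\
\mathbf W&\ee_2&1&b^{\alpha_2}&\sigma A/b
\end{array}
\]
\end{definition}

\begin{definition}
The process $\mathbf G(t)=(G_1(t),\theta_2)$ evolves as $t$ \emph{decreases} from $\infty$ to $0$. Given $\theta_2$, single type 1 particles immigrate at rate $\theta_2(1/\alpha_1-1)t^{-1/\alpha_1}$, and each particle splits at rate $1/t$. The number of particles is $G_1(t)$, taken right-continuous in $t$.
\end{definition}

The immigration rate is integrable at $\infty$, so $G_1(t)=0$ for all large $t$. For $t_1<t_0$ and $w=t_1(1-s)^{-\alpha_1}$, formula \eqref{yule} and the exponential formula for Poisson processes give
\begin{multline*}
\EE\big[s^{G_1(t_1)}\mid G_1(t_0)=j,\ \theta_2\big]\\
=\Big(1-\Big(\frac{t_0}{t_0-t_1+w}\Big)^{1/\alpha_1}\Big)^{j}
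\exp\Big\{-\theta_2\big(w^{1-1/\alpha_1}-(t_0-t_1+w)^{1-1/\alpha_1}\big)\Big\}.
\end{multline*}
This is the transition function of \cite[Definition 2]{SV}. Letting $t_0\to\infty$, we get
\begin{equation}\label{Gmarg}
\EE\big[s^{G_1(t)}e^{-\lambda\theta_2}\big]=1-\Big(1+\big(t^{1-1/\alpha_1}(1-s)^{1-\alpha_1}+\lambda\big)^{-\alpha_2}\Big)^{-1/\alpha_2}.
\end{equation}

For processes, $\Longrightarrow$ denotes convergence in law in the Skorokhod $J_1$ topology on every compact subinterval of the stated time range. A limit that does not depend on $t$ is a process with constant paths.

\begin{theorem}\label{T1}
Assume \eqref{C1}.
\begin{enumerate}
\item $\ZZ((1-e^{-t})n,n)\Longrightarrow(0,X(t))$ on $0\le t<\infty$.
\item If $h^*\ll h\ll n$, then $\big(Z_1(n-th,n),\,Q_2(n)R_2(th)\big)\Longrightarrow(0,\theta_2)$ on $0<t<\infty$.
\item $\big(Z_1(n-th^*,n),\,Q_2(n)R_2(th^*)\big)\Longrightarrow\mathbf G(t)$ on $0<t<\infty$.
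\item If $1\ll h\ll h^*$, then $\big(Q_1(h^*)R_1(th),\,Q_2(n)R_2(th)\big)\Longrightarrow(\theta_1,\theta_2)$ on $0<t<\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Assume \eqref{C2}, and let $g^*\ll m_0\le m_1\ll n$.
\begin{enumerate}
\item $\ZZ(tg^*,n)\Longrightarrow\mathbf Y(t)$ on $0\le t<\infty$.
\item With probability tending to $1$, $\ZZ(\cdot,n)$ is constant on $[m_0,m_1]$, and its value converges in law to $(\nu,0)$.
\item $\ZZ(m_0+(1-e^{-t})n,n)\Longrightarrow(V(t),0)$ on $0\le t<\infty$.
\item If $1\ll h\ll n$, then $\big(Q_1(n)R_1(th),\,Z_2(n-th,n)\big)\Longrightarrow(\rho,0)$ on $0<t<\infty$.
\end{enumerate}
\end{theorem}

By Lemma \ref{Lsurv}, $g^*$ is regularly varying with index $\gamma=\alpha_2/(\alpha_1(1+\alpha_2))$. Thus point (2) contains \cite[Theorem 5(2)]{SV}, which deals with the generations $d_ng^*n^y$, $0\le y<1-\gamma$, where $d_n\to\infty$ more slowly than any power of $n$.

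\begin{theorem}\label{T3}
Assume \eqref{C3}.
\begin{enumerate}
\item $\ZZ((1-e^{-t})n,n)\Longrightarrow\mathbf W(t)$ on $0\le t<\infty$.
\item If $1\ll h\ll n$, then, on $0<t<\infty$,
\[
\Big(\frac{Q_{21}(n)}{n}R_1(th),\ \frac{Q_2(n)}{Q_2(th)}Z_2(n-th,n)\Big)\Longrightarrow(\upsilon_1,\upsilon_2).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T4}
Let $a\in(0,1)$ and $t>0$.
\begin{enumerate}
\item Under \eqref{C1}, $\Pn(\beta_n\le an,\ \mathcal T_n=2)\to a$.
\item Under \eqref{C2}, for $g^*\ll m_0\ll n$,
\begin{align*}
\Pn(\beta_n\le tg^*,\ \mathcal T_n=2)&\to\frac{\alpha_2}{1+\alpha_2}\big(1-e^{-(1+1/\alpha_2)t}\big),\\
\Pn(m_0\le\beta_n\le an,\ \mathcal T_n=1)&\to\frac a{1+\alpha_2}.
\end{align*}
\item Under \eqref{C3}, with $\kappa=((1+\alpha_2)b^{\alpha_2}-1)/\alpha_2$,
\[
\Pn(\beta_n\le an)\to1-\frac{(1-a)+\alpha_2(1-a)^\kappa}{1+\alpha_2},\qquad \Pn(\mathcal T_n=2)\to\frac{b^{\alpha_2}}{\kappa}.
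\]
\end{enumerate}
\end{theorem}

\begin{remark}
Our statements correct the arXiv version of \cite{SV} in four places. We have not compared them with the journal version.
\begin{enumerate}
\item[(a)] Theorem 4(2) there divides by $Q_{21}(h)$ instead of $Q_{21}(th)$. With that normalization the limit would be $t^{-1/\alpha_2}\theta_2$.
\item[(b)] Definition 2 there has $t^{1/\alpha_1-1}$ in \eqref{Gmarg} and lets $t$ increase. Our version agrees with Theorem 1(3) and the computations in Section 8 there.
\item[(c)] The offspring law of $V$ is printed with the exponent $1+\alpha_1(1+\alpha_2)$ instead of $1+\alpha_1$. That choice contradicts Theorem 2(3) there, and for $\alpha_1=\alpha_2=1$ it gives $(3s^2-s^3)/2$, which is not a generating function.
\item[(d)] Theorem 5(3) there takes $m_0=n/d_n$. If $\gamma<1$, then $m_0\gg g^*$ automatically. If $\gamma=1$ this must be assumed: otherwise, by Theorem \ref{T2}(1), type 2 is present in generation $m_0$ with a probability that does not tend to $0$.
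\end{enumerate}
\end{remark}

\section{Auxiliary results}\label{Saux}

From now on we write $p_k=Q_1(k)$ and $q_k=Q_{21}(k)$. Both are positive and decrease to $0$, since each critical single-type process dies out. The functions $\Phi_i$ are convex with $\Phi_i(0)=\Phi_i'(0)=0$, so $\Phi_i(x)/x$ is nondecreasing. Also $0\le A(x,y)\le A$, because $0\le 1-(1-x)^j\le jx$.

The \emph{orbit} of $(x_0,y_0)\in[0,1]^2$ is the sequence
\begin{equation}\label{orbit}
x_{k+1}=x_k-\Phi_1(x_k),\qquad y_{k+1}=y_k-\Phi_2(y_k)+A(x_k,y_k)x_k .
\end{equation}
By \eqref{F}, $1-x_k$ and $1-y_k$ are the generating functions of $\ZZ(k)$ at $(1-x_0,1-y_0)$ under $\PP_1$ and $\PP_2$. In particular $(p_k,q_k)$ is the orbit of $(1,1)$. Given generation $m$, its particles are reduced independently, with probabilities $p_{n-m}$ and $q_{n-m}$. Therefore
\begin{equation}\label{thin}
1-\En\big[\sss^{\ZZ(m,n)}\big]=\frac{y_m}{q_n}\qquad\text{for the orbit of }\big((1-s_1)p_{n-m},\,(1-s_2)q_{n-m}\big).
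\end{equation}
The same holds with $x_m/p_n$ for a type 1 ancestor.

Let $\mathcal F_m$ be generated by $\ZZ(0,n),\dots,\ZZ(m,n)$. Given the tree up to generation $n-k$ and the set of its reduced particles, these particles found independent copies of the original process, each conditioned to survive $k$ generations. Hence $\ZZ(\cdot,n)$ is a time-inhomogeneous Markov branching process, and for any orbit
\begin{equation}\label{cond}
\En\big[(1-x_0)^{Z_1(n)}(1-y_0)^{Z_2(n)}\mid\mathcal F_{n-k}\big]
=\Big(1-\frac{x_k}{p_k}\Big)^{Z_1(n-k,n)}\Big(1-\frac{y_k}{q_k}\Big)^{Z_2(n-k,n)} .
\end{equation}

Finally, let $\ell\to\infty$ and $x_0\sim\lambda p_\ell$ with $\lambda>0$, and choose $\ell'$ with $p_{\ell'+1}<x_0\le p_{\ell'}$. By monotonicity $p_{\ell'+j+1}\le x_j\le p_{\ell'+j}$, so \eqref{Slack} gives
\begin{equation}\label{shift}
x_j\sim p_{\ell'+j}\quad\text{uniformly in }j\ge0,\qquad \ell'\sim\lambda^{-\alpha_1}\ell .
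\end{equation}

The first lemma determines the quantities
\[
B_k=\alpha_2\Phi_2(q_k)/q_k,\qquad M_k=Ap_k/q_k ,
\]
which will turn out to be the splitting and mutation rates of a reduced type 2 particle.

\begin{lemma}\label{Lsurv}
Under \eqref{C1} or \eqref{C3}, $q_k\sim bQ_2(k)$, and
\begin{equation}\label{rates13}
kB_k\to b^{\alpha_2},\qquad kM_k\to\sigma A/b .
\end{equation}
Under \eqref{C2}, $\Phi_2(q_k)\sim Ap_k$, the sequence $g^*\ll n$ is regularly varying with index $\gamma$, and
\begin{equation}\label{rates2}
g^*(n)B_k\to1,\qquad g^*(n)M_k\to1/\alpha_2\qquad\text{whenever }k\sim n .
\end{equation}
\end{lemma}

\begin{proof}
Put $r_k=Q_2(k)$ under \eqref{C1} or \eqref{C3}. Under \eqref{C2}, define $r_k$ for large $k$ by $\Phi_2(r_k)=Ap_k$. With $\eps_k=\Phi_2(r_k)/r_k\to0$, we claim that
\[
\frac{r_{k+1}}{r_k}=1-(\zeta+o(1))\eps_k,\qquad \frac{Ap_k}{r_k}=(\eta+o(1))\eps_k,\qquad \sum_k\eps_k=\infty,
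\]
where $(\zeta,\eta)=(1,\alpha_2\sigma A)$ in the first case and $(\zeta,\eta)=(0,1)$ in the second. In the first case this follows from \eqref{Slack} and \eqref{orbit}. In the second, \eqref{Slack} and \eqref{C2} give $\Phi_2(r_k)\gg\Phi_2(Q_2(k))$, so $r_k\gg Q_2(k)$ and $k\eps_k\to\infty$. As $\Phi_2(y)/y$ is nondecreasing, we also have $1\ge r_{k+1}/r_k\ge p_{k+1}/p_k=1-O(1/k)$. This proves the claim.

Let $w_k=\log(q_k/r_k)$ and $D(c)=c^{\alpha_2}-\zeta-\eta/c$. Since $q_k\ge q_{k+1}\ge q_k-\Phi_2(q_k)$, we have $w_{k+1}-w_k\to0$. In the identity
\[
\frac{q_{k+1}}{q_k}=1-\frac{\Phi_2(q_k)}{q_k}+\frac{A(p_k,q_k)\,p_k}{q_k},
\]
regard $A(p_k,q_k)=A+o(1)$ as a given coefficient. The right side is then nonincreasing in $q_k$. Comparing with its value at $cr_k$, for fixed $c>0$, we obtain
\begin{align*}
w_{k+1}-w_k&\le-(D(c)+o(1))\eps_k\quad\text{if }w_k\ge\log c,\\
w_{k+1}-w_k&\ge-(D(c)+o(1))\eps_k\quad\text{if }w_k\le\log c.
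\end{align*}
The function $D$ is increasing, and its zero $c_*$ equals $b$ in the first case and $1$ in the second. So outside any neighborhood of $\log c_*$ the sequence $w_k$ eventually moves towards that point, at a nonsummable rate and by steps tending to $0$. Hence $q_k\sim c_*r_k$.

Now \eqref{rates13} follows from \eqref{Slack}. Under \eqref{C2}, $q_k\sim r_k$ is regularly varying with index $-1/(\alpha_1(1+\alpha_2))$, and $q_n\gg Q_2(n)$. This gives the assertions on $g^*$. For $k\sim n$ we have $q_k\sim Q_2(g^*)$, so \eqref{Slack} yields \eqref{rates2}.
\end{proof}

Let $\pi_i$ be the law of the offspring vector of a type $i$ particle that splits.

\begin{lemma}\label{Lone}
Let $\xi=(\xi_1,\xi_2)$ count the reduced children of a reduced particle of generation $n-k-1$, and let $k\to\infty$. For a parent of type 1,
\[
\sum_{z\ne\ee_1}\big|\PP(\xi=z)-k^{-1}\pi_1(z)\big|=o(1/k).
\]
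For a parent of type 2,
\[
\sum_{z\ne\ee_2}\big|\PP(\xi=z)-B_k\pi_2(z)-M_k\mathbf 1_{\{z=\ee_1\}}\big|=o(B_k),
\]
and moreover $\PP(\xi_1=1)\sim M_k$ and $\PP(\xi_1\ge2)=o(M_k)$.
\end{lemma}

\begin{proof}
Consider a type 2 parent, and put $u=1-s_1$, $v=1-s_2$. Apply \eqref{thin} with $(m,n)=(1,k+1)$, and use \eqref{orbit} for both $y_1$ and $q_{k+1}$:
\[
q_{k+1}\big(\EE\,\sss^\xi-s_2\big)=vq_{k+1}-y_1=\Phi_2(vq_k)-v\Phi_2(q_k)+Ap_k\,(v-u+o(1)).
\]
By Lemma \ref{Lsurv}, $M_k/B_k$ has a finite limit $\mu$. So the measures $\omega_k(z)=\PP(\xi=z)/B_k$, $z\notin\{\mathbf 0,\ee_2\}$, satisfy
\[
\sum_z\omega_k(z)(\sss^z-s_2)\to g_2(s_2)+\mu s_1-(1+\mu)s_2,\qquad\sss\in(0,1)^2 .
\]
At $\sss=(1/4,1/2)$ each bracket on the left is at most $-1/4$, so the total masses of the $\omega_k$ are bounded. Take any subsequence along which the masses converge and $\omega_k$ converges pointwise. Comparing coefficients, we see that the masses tend to $1+\mu$ and that $\omega_k(z)\to\pi_2(z)+\mu\mathbf 1_{\{z=\ee_1\}}$. No mass is lost, so the convergence holds in $\ell^1$ by Scheff\'e's lemma.

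For a type 1 parent the argument is the same without the mutation term, and $B_k$ is replaced by $\alpha_1\Phi_1(p_k)/p_k\sim1/k$. Finally, for a type 2 parent both $\PP(\xi_1\ge1)=A(p_k,0)p_k/q_{k+1}$ and $\EE\,\xi_1=Ap_k/q_{k+1}$ are equivalent to $M_k$. This gives the last assertion.
\end{proof}

The next lemma turns such one-step estimates into convergence of paths.

\begin{lemma}\label{Lcouple}
Let $K(t)$, $0\le t\le T$, be a nonexplosive Markov jump process in $\{0,1,\dots\}^d$ whose jump rates $r_t(z,\cdot)$ are $\ell^1$-continuous in $t$ for each $z$. For each $n$, let $0=t_0<\dots<t_N\le T$ be a grid, with mesh tending to $0$. Let $K_n(0),\dots,K_n(N)$ be formed by $d$ coordinates of a Markov chain with countable state space and filtration $(\mathcal G_j)$. Suppose that, for each $z$ that $K$ can visit,
\begin{equation}\label{gen}
\max_{j<N:\,K_n(j)=z}\ \sum_{z'\ne z}\Big|\frac{\PP(K_n(j+1)=z'\mid\mathcal G_j)}{t_{j+1}-t_j}-r_{t_j}(z,z')\Big|\to0\quad\text{in probability}.
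\end{equation}
Then any coupling of the initial states extends to a coupling of the processes such that
\[
\PP\big(K_n(j)\ne K(t_j)\text{ for some }j\big)\le\PP\big(K_n(0)\ne K(0)\big)+o(1).
\]
The rates may depend on a $\mathcal G_0$-measurable random variable that is the same for all $n$.
\end{lemma}

\begin{proof}
The sampled process $K(t_j)$ also satisfies \eqref{gen}. Indeed, started from $z$, it jumps twice within an interval of length $\Delta$ with probability $o(\Delta)$, uniformly in the position of the interval. Construct the two chains one step at a time, coupling $K_n(j+1)$ and $K(t_{j+1})$ maximally whenever $K_n(j)=K(t_j)$.

Fix $\eps>0$ and a finite set $\mathcal C$ of states of $K$. Call step $j$ good if $K_n(j)=K(t_j)\in\mathcal C$ and the sum in \eqref{gen} is at most $\eps$ for both chains. This is decided by the past. Given the past, a good step creates a disagreement with probability at most $2\eps(t_{j+1}-t_j)$. Hence the probability of any disagreement is at most
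\[
\PP(K_n(0)\ne K(0))+2\eps T+\PP(K(t)\notin\mathcal C\text{ for some }t\le T)+o(1).
\]
Since $K$ does not explode, the two middle terms can be made arbitrarily small. For random rates the same proof applies, with $K$ constructed conditionally on the parameter.
\end{proof}

Suppose that the initial states agree with probability tending to $1$, and that $j_n(t)$ is monotone with $t_{j_n(t)}\to t$ uniformly. Then $K_n(j_n(t))\Longrightarrow K(t)$, because a path of $K$ has finitely many jumps and sampling moves each of them by $o(1)$.

We shall verify \eqref{gen} as follows. From a fixed state $z$, finitely many reduced particles reproduce independently. On our grids each of them has, by Lemma \ref{Lone}, probability $O(t_{j+1}-t_j)$ of doing anything other than leaving one reduced child of its own type. Two such events in one step are negligible, so it suffices to match the rates of a single particle.

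We turn to the last generation. Put $\delta_n=Q_1(h^*)$ under \eqref{C1}, and $\delta_n=q_n/n\sim(b/\sigma)p_n$ under \eqref{C3}.

\begin{lemma}\label{Lyag}
Assume \eqref{C1} or \eqref{C3}, and let $x_0\sim\lambda_1\delta_n$, $y_0\sim\lambda_2q_n$ with $\lambda_1,\lambda_2>0$. Then $y_n/q_n$ tends to $(1+(\lambda_1^{1-\alpha_1}+\lambda_2)^{-\alpha_2})^{-1/\alpha_2}$ or to $\psi(\lambda_1,\lambda_2)$, respectively. Consequently $(\delta_nZ_1(n),q_nZ_2(n))$ converges in law to $(\theta_1,\theta_2)$ or to $(\upsilon_1,\upsilon_2)$.
\end{lemma}

\begin{proof}
Under \eqref{C1}, Karamata's theorem and \eqref{hstar} give
\begin{equation}\label{tail}
\frac A{q_n}\sum_{j\ge th^*}p_j\to t^{1-1/\alpha_1},\qquad t>0.
\end{equation}
In particular, the corresponding sum over $j\ge tn$ tends to $0$. By \eqref{shift}, it follows in both regimes that $Aq_n^{-1}\sum_{j<[tn]}x_j\to I(t)$ for $0<t\le1$, where
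\[
I(t)=\lambda_1^{1-\alpha_1}\ \text{ under \eqref{C1}},\qquad
I(t)=\int_0^tA\lambda_1\big(1+r(b\lambda_1/\sigma)^{\alpha_1}\big)^{-1/\alpha_1}dr\ \text{ under \eqref{C3}}.
\]
Let $u_n(t)=y_{[tn]}/q_n$. By \eqref{orbit}, $u_n\le\lambda_2+I(1)+o(1)$ on $[0,1]$, so $A(x_j,y_j)\to A$ uniformly in $j\le n$. By \eqref{rates13}, $n\Phi_2(q_nu)/q_n\to cu^{1+\alpha_2}$ with $c=b^{\alpha_2}/\alpha_2$. By monotonicity this holds uniformly for bounded $u\ge0$. Summing \eqref{orbit}, we get
\[
u_n(t)=\lambda_2+I(t)-c\int_0^tu_n(r)^{1+\alpha_2}\,dr+e_n(t),
\]
where the $e_n$ are uniformly bounded and $e_n(t)\to0$ for each $t>0$.

Let $u$ solve this equation without the term $e_n$. Under \eqref{C1} it is
\[
u(t)=\big(t+(\lambda_1^{1-\alpha_1}+\lambda_2)^{-\alpha_2}\big)^{-1/\alpha_2},
\]
and under \eqref{C3} it is the solution of \eqref{psi}. Gronwall's inequality gives
\[
|u_n(1)-u(1)|\le|e_n(1)|+C\int_0^1|e_n(t)|\,dt\to0 .
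\]
For the last assertion take $x_0=1-e^{-\lambda_1\delta_n}$ and $y_0=1-e^{-\lambda_2q_n}$. By \eqref{cond} with $k=n$, the Laplace transform in question is $1-y_n/q_n$. Its limit $1-u(1)\ge1-\lambda_2-I(1)$ tends to $1$ as $\lambda_1,\lambda_2\to0$, so the continuity theorem applies.
\end{proof}

\begin{lemma}\label{Lmart}
Let $i\in\{1,2\}$, $1\ll h\ll\ell\le n$ and $\delta=Q_i(\ell)$. Suppose that $\delta Z_i(n)$ is tight. If $i=1$, suppose also that $\delta h\max_{k\le h}R_2(k)\to0$ in probability. Then
\[
\delta\max_{0\le k\le h}|R_i(k)-Z_i(n)|\to0\quad\text{in probability}.
\]
\end{lemma}

\begin{proof}
For $c=1,2$ let $S_c(k)=\En[e^{-c\delta Z_i(n)}\mid\mathcal F_{n-k}]$. We claim that
\begin{equation}\label{approx}
\max_{k\le h}\big|S_c(k)-e^{-c\delta R_i(k)}\big|\to0\quad\text{in probability}.
\end{equation}
For $i=2$, use \eqref{cond} for the orbit of $(0,1-e^{-c\delta})$. We have $y_0-h\Phi_2(y_0)\le y_k\le y_0$, and $h\Phi_2(y_0)/y_0=O(h/\ell)$ by \eqref{Slack}. So, uniformly in $k\le h$, $y_k\sim c\delta$ and $y_k/q_k\le c\delta/Q_2(h)\to0$. Thus $S_c(k)=\exp\{-(1+o(1))c\delta R_2(k)\}$ with a deterministic and uniform $o(1)$, and \eqref{approx} follows.

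For $i=1$, use the orbit of $(1-e^{-c\delta},0)$. The first factor in \eqref{cond} is treated in the same way. The second lies between $1-y_kR_2(k)$ and $1$, where $y_k\le Ahc\delta$. It therefore tends to $1$ in probability, uniformly in $k\le h$.

Now $S_1(h),S_1(h-1),\dots,S_1(0)=e^{-\delta Z_i(n)}$ is a martingale with values in $[0,1]$. By Doob's inequality, \eqref{approx} and bounded convergence,
\[
\En\Big[\max_{k\le h}\big(S_1(k)-S_1(h)\big)^2\Big]\le4\,\En\big[S_1(0)^2-S_1(h)^2\big]=4\,\En\big[S_2(h)-S_1(h)^2\big]\to0 .
\]
Using \eqref{approx} again, we find that $\max_{k\le h}|e^{-\delta R_i(k)}-e^{-\delta Z_i(n)}|\to0$ in probability. Since $\delta Z_i(n)$ is tight, we may take logarithms.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T3}}\label{S13}

\point{Point (1) of both theorems.} Attach to generation $m$ the time $t_m=\log(n/(n-m))$. With $k=n-m-1$ we have $t_{m+1}-t_m\sim1/k$, uniformly for $t_m\le T$. By Lemma \ref{Lone} and \eqref{rates13}, in this clock a type 1 particle splits at asymptotic rate $1$, while a type 2 particle splits at rate $b^{\alpha_2}$ and mutates at rate $\sigma A/b$. These are the rates of $\mathbf W$, and for $\sigma=0$, $b=1$ those of $(0,X)$. Lemma \ref{Lcouple} gives the result.

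\point{Point (4) of Theorem \ref{T1} and point (2) of Theorem \ref{T3}.} Fix $T>0$. By Lemma \ref{Lyag}, $q_nZ_2(n)$ is tight. So Lemma \ref{Lmart} with $i=2$ and $\ell=n$ shows that
\begin{equation}\label{frozen}
q_n\max_{k\le Th}|R_2(k)-Z_2(n)|\to0\quad\text{in probability, whenever }1\ll h\ll n .
\end{equation}
In particular $q_n\max_{k\le Th}R_2(k)$ is tight. Now take $\ell=h^*$ under \eqref{C1} and $\ell=n$ under \eqref{C3}. In both cases $\ell p_\ell=O(q_n)$, so $hp_\ell\ll q_n$ when $h\ll\ell$. Thus Lemma \ref{Lmart} applies with $i=1$ as well, and
\[
\delta_n\max_{k\le Th}|R_1(k)-Z_1(n)|\to0\quad\text{in probability}.
\]
The process $(\delta_nR_1(th),q_nR_2(th))$, $t\le T$, is therefore uniformly close to the constant $(\delta_nZ_1(n),q_nZ_2(n))$, whose limit is given by Lemma \ref{Lyag}. Since $q_k\sim bQ_2(k)$, the normalizations in the two statements are equivalent to these.

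\point{Point (2) of Theorem \ref{T1}.} In each generation, the mean number of type 1 children of type 2 parents is $A$. If $Z_1(n-k,n)>0$, then one such child, born in some generation $n-j$ with $j\ge k$, is reduced. Hence
\begin{equation}\label{first}
\Pn\big(Z_1(n-k,n)>0\big)\le\frac A{q_n}\sum_{j\ge k}p_j .
\end{equation}
By \eqref{tail} this tends to $0$ for $k\gg h^*$. As $Z_1(m,n)$ is nondecreasing in $m$, the first coordinate vanishes on $[\eps,\infty)$ with probability tending to $1$, for each $\eps>0$. The second coordinate is handled by \eqref{frozen} and Lemma \ref{Lyag}.

\point{Point (3) of Theorem \ref{T1}.} Fix $0<\eps<T$ and put $k_0=[Th^*]$. By \eqref{frozen} and Lemma \ref{Lyag}, $q_nR_2(k_0)$ converges in law to $\theta_2$. Use Skorokhod's representation to realize the states $\ZZ(n-k_0,n)$ on one space so that this convergence is almost sure. From these states let each reduced process continue with its own transition probabilities. By \eqref{frozen},
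\begin{equation}\label{env}
\max_{k\le k_0}|q_nR_2(k)-\theta_2|\to0\quad\text{in probability}.
\end{equation}

We apply Lemma \ref{Lcouple}, with random parameter $\theta_2$, to
\[
K_n(j)=Z_1(n-k_0+j,n),\qquad t_j=j/h^*,\qquad K(r)=G_1(T-r),\quad 0\le r\le T-\eps .
\]
Consider the step from generation $n-k-1$, and put $t=k/h^*$. By Lemma \ref{Lone}, each type 1 particle splits with probability $(1+o(1))/(th^*)$. Each type 2 particle independently contributes one type 1 particle with probability $(1+o(1))M_k$, and more than one with probability $o(M_k)$. By \eqref{env} and \eqref{hstar},
\[
Z_2(n-k-1,n)\,M_k=(1+o(1))\,Ap_kR_2(k+1)=\frac{\theta_2(1/\alpha_1-1)t^{-1/\alpha_1}+o(1)}{h^*},
\]
uniformly over the steps considered and in probability. All these probabilities add up to $O(1/h^*)$, so two events in one step are negligible, and \eqref{gen} holds.

By \eqref{first} and \eqref{tail}, the initial states differ with probability at most
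\[
T^{1-1/\alpha_1}+\PP(G_1(T)>0)+o(1).
\]
The first two terms vanish as $T\to\infty$. Together with \eqref{env}, this proves joint convergence on every compact subinterval of $(0,\infty)$. \qed

\section{Proof of Theorem \ref{T2}}\label{S2}

\point{Point (1).} Take $t_m=m/g^*$. For $t_m\le T$ we have $k=n-m-1\sim n\gg g^*$. By Lemma \ref{Lone} and \eqref{rates2}, a type 2 particle splits at asymptotic rate $1$ and mutates at rate $1/\alpha_2$. A type 1 particle splits at rate $O(g^*/n)\to0$. Apply Lemma \ref{Lcouple}.

\point{Point (2).} The type 2 particles of $\mathbf Y$ form a nondegenerate Galton--Watson tree with mean offspring number $\frac{\alpha_2}{1+\alpha_2}g_2'(1)=1$, which is therefore finite. So $\mathbf Y$ is eventually absorbed in a state with type 1 particles only. The generating function $f$ of their number satisfies $(1+\alpha_2)f=\alpha_2g_2(f)+s$, that is, $(1-f)^{1+\alpha_2}=1-s$. We may thus call this number $\nu$.

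Given $\eps>0$, choose $T$ and $N$ such that $\PP(\mathbf Y(T)=(\nu,0),\ \nu\le N)>1-\eps$. By point (1), $\ZZ(Tg^*,n)$ converges in law to $\mathbf Y(T)$. By Lemma \ref{Lone}, the probability that one of at most $N$ type 1 particles splits before generation $m_1$ is $O(Nm_1/n)\to0$. Hence $\ZZ(\cdot,n)$ is constant on $[Tg^*,m_1]$ with probability at least $1-\eps-o(1)$. Also, the law of $\ZZ(m_0,n)$ is within $2\eps+o(1)$ of that of $(\nu,0)$ in total variation. Let $\eps\to0$.

\point{Point (3).} By point (2), $\ZZ(m_0,n)$ can be coupled to equal $(\nu,0)$ with probability tending to $1$. Attach to generation $m\ge m_0$ the time $\log((n-m_0)/(n-m))$. In this clock a type 1 particle splits at asymptotic rate $1$, by Lemma \ref{Lone}. The time attached to generation $m_0+(1-e^{-t})n$ tends to $t$ locally uniformly. Apply Lemma \ref{Lcouple}.

\point{Point (4).} By point (2), with probability tending to $1$ we have $Z_2(m,n)=0$ for all $m\ge m_0$. Use \eqref{cond} with $k=n-m_0$, $x_0=1-e^{-\lambda p_n}$ and $y_0=0$. By \eqref{shift}, $x_k/p_k\to(1+\lambda^{-\alpha_1})^{-1/\alpha_1}$, so
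\[
\En\big[e^{-\lambda p_nZ_1(n)}\big]\to\EE\Big[\big(1-(1+\lambda^{-\alpha_1})^{-1/\alpha_1}\big)^{\nu}\Big]=\EE\,e^{-\lambda\rho}.
\]
Lemma \ref{Lmart} with $i=1$ and $\ell=n$ completes the proof. Its extra hypothesis holds because $R_2$ vanishes on the range in question with probability tending to $1$. \qed

\section{Proof of Theorem \ref{T0}}\label{Sloc}

The limit processes have no fixed jump times. So the limits $1-s_2$ follow from point (1) of Theorems \ref{T1}--\ref{T3}, and the limit for $g^*\ll m\ll n$ follows from Theorem \ref{T2}(2). Under \eqref{C1} and \eqref{C2}, the limits of $J(an)$ follow from Theorems \ref{T1}(1) and \ref{T2}(3) and from \eqref{yule} with $e^{-t}=1-a$.

The backward equation for $u(t)=1-\EE\,\sss^{\mathbf Y(t)}$ reads
\[
\alpha_2u'=1-s_1-u^{1+\alpha_2},\qquad u(0)=1-s_2.
\]
This is \eqref{phi} with $\lambda_1=(1-s_1)/(\alpha_2A)$ and $\lambda_2=1-s_2$. Rescaling time shows that $u(t)$ is given by \eqref{char} with $\chi=\phi$, which is the stated limit of $J(tg^*)$.

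Finally, assume \eqref{C3} and use \eqref{thin} with $m=[an]$. The orbit starts from $x_0\sim\lambda_1q_m/m$ and $y_0\sim\lambda_2q_m$, where $\lambda_1,\lambda_2$ are the arguments of $\psi$ in the theorem. Lemma \ref{Lyag} gives $y_m/q_m\to\psi(\lambda_1,\lambda_2)$, and $q_m/q_n\to a^{-1/\alpha_2}$. \qed

\section{Most recent common ancestor}\label{Smrca}

We prove Theorem \ref{T4}. The total number of reduced particles is nondecreasing in $m$. Let $\tau$ be the first splitting time of the limit process. On the couplings above, if $\tau<T$, the time attached to $\beta_n$ tends to $\tau$, and with probability tending to $1$ the type $\mathcal T_n$ is that of the particle which splits at $\tau$.

\point{Point (1).} For $X$, the time $\tau$ is exponential with rate $1$ and the type is 2. We have $\PP(\tau\le-\log(1-a))=a$.

\point{Point (2).} The first event of $\mathbf Y$ occurs at rate $1+1/\alpha_2$, and is a splitting with probability $\alpha_2/(1+\alpha_2)$. This gives the first limit. For the second, $\PP(\nu=1)=1/(1+\alpha_2)$, and a single particle of $V$ splits before time $-\log(1-a)$ with probability $a$.

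\point{Point (3).} By \eqref{b}, the mutation rate of $\mathbf W$ is $\mu=\sigma A/b=(b^{\alpha_2}-1)/\alpha_2$. So the first event has rate $b^{\alpha_2}+\mu=\kappa$, and is a splitting with probability $b^{\alpha_2}/\kappa$. Otherwise the particle mutates and splits after a further exponential time of rate $1$. Since $\kappa-1=(1+\alpha_2)\mu$,
\[
\PP(\tau>t)=e^{-\kappa t}+\frac{\mu}{\kappa-1}\big(e^{-t}-e^{-\kappa t}\big)=\frac{e^{-t}+\alpha_2e^{-\kappa t}}{1+\alpha_2}.
\]
It remains to put $e^{-t}=1-a$. \qed

\end{document}
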